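\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dee}{{\rm d}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}\ }
\allowdisplaybreaks

\begin{document}

\title{Smoothness of the blow-up surface for the fast diffusion equation with power-type nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $m+p\le 2$, solutions to $\partial_tu=\Delta u^m+u^p$ can be continued after blow-up, and the region where they are infinite has a free boundary. We determine the regularity of this boundary for Sobolev subcritical $p$, with no symmetry, monotonicity or growth assumption on the initial data. It is always a graph $t=T(x)$. If $m+p=2$, then $T$ is Lipschitz continuous. If $m+p<2$, then the free boundary has no singular points at positive times: $T$ is of class $C^\infty$, its derivatives obey universal bounds, and the solution follows the ODE $u'=u^p$ near it. The whole subcritical range is covered if $N\ge5$ or $m\ge3/5$. In the other cases we impose an explicit additional restriction on the exponents.
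\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%
This paper describes what happens after blow-up to nonnegative solutions of the equation
\begin{equation}
\tag{E}\label{eq:E}
\partial_tu=\Delta u^m+u^p
\end{equation}
and of its Cauchy problem
\begin{equation}
\tag{P}\label{eq:P}
\partial_tu=\Delta u^m+u^p\quad\mbox{for $x\in\R^N$, $t>0$},\qquad u(\cdot,0)=\mu,
\end{equation}
where $N\ge1$, $m\in(0,1)$, and $p>1$. Our main object is the boundary of the set $\{u=\infty\}$.

We write $B(z,r)$ for the open ball with center $z$ and radius $r$, and we set
$$
q:=\frac1{p-1},\qquad \theta:=\frac{p-m}{2(p-1)},\qquad
\gamma:=2\theta-1=\frac{1-m}{p-1},\qquad p_S:=\frac{m(N+2)}{(N-2)_+}\in(0,\infty].
$$
The conditions $m+p<2$, $\theta>1$, and $\gamma>1$ are equivalent. Equation~\eqref{eq:E} is invariant under the scaling
\begin{equation}
\label{eq:scale}
u(x,t)\mapsto\tau^qu(\tau^\theta x,\tau t),\qquad\tau>0.
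\end{equation}
Unless another dependence is indicated, $C$ and $c$ are positive constants depending only on $N$, $m$, and $p$.

The solvability of problem~\eqref{eq:P} with rough data was studied in \cite{BP} for $m=1$ and in \cite{ADi,IMS} for $m\ge1$. Ishige and Miyake \cite{IM} treated the case $m<1$ and proved, among other things, the following.
\begin{itemize}
\item[(A)] The initial trace $\nu$ of a solution in $\R^N\times(0,T)$ satisfies $\nu(B(z,\sigma))\le C\sigma^{N-2/(p-m)}$ for $z\in\R^N$ and $\sigma\in(0,T^\theta)$. Conversely, problem~\eqref{eq:P} is solvable under smallness conditions of Morrey type with the same scaling.
\end{itemize}
This theory ends at the first blow-up time. To go further, one truncates the source and passes to the monotone limit. The result is the \emph{proper solution}, which exists for all times and may take the value $\infty$. For the subcritical semilinear equation, Baras and Cohen \cite{BC} showed that blow-up is complete: the proper solution becomes infinite everywhere at once. Galaktionov and V\'azquez found that fast diffusion can behave differently (see also their survey \cite{GV4}).
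\begin{itemize}
\item[(B)] If $m+p\le2$, then blow-up can be incomplete: the set $\{x:u(x,t)=\infty\}$ may remain bounded and spread with finite speed. If $m+p>2$ and $p<p_S$, then blow-up is complete for a wide class of one-dimensional or radial data \cite{GV1,GV2}.
\item[(C)] If $m+p=2$, then the interfaces of one-dimensional and radial solutions can be analyzed in detail, and they need not be of class $C^2$ (see \cite{GV3} and \cite[Chapter~5]{G}).
\end{itemize}
The analysis behind (C) counts intersections with special solutions and is therefore confined to one space variable. For $m=1$, the nonradial theory of blow-up \cite{GK,MZ,PQS,Q} is built on the weighted energy of Giga and Kohn, which does not carry over to $m\ne1$. Universal bounds for $m>1$ are given in \cite{AS,So}, and radial self-similar solutions for $m<1$ are studied in \cite{IS}. We know of no result on the regularity of the boundary of $\{u=\infty\}$ for general solutions in dimension $N\ge2$.

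The purpose of this paper is to settle this question under the following assumption:
\begin{equation}
\tag{H}\label{eq:H}
1<p\le2-m,\qquad p<p_S,\qquad m\ge\tfrac13,\qquad p(p-1)\le2m^2.
\end{equation}
\emph{The last two conditions follow from the first two if $N\ge5$ or $m\ge3/5$.} Indeed, if $m\ge3/5$, then $p(p-1)\le14/25<2m^2$. If $N\ge5$ and $m\le3/5$, then $1<p<7m/3$, so that $m>3/7$, $p-1\le2m/3$, and $p(p-1)\le14m^2/9$.

We now define the solutions under study. For $n>0$, let $g_n$ be the Lipschitz truncation of $u^p$ given in \eqref{eq:gn}. For a bounded function $\mu\ge0$, let $S_n\mu$ be the solution to $\partial_tu=\Delta u^m+g_n(u)$ with initial data $\mu$ (see Lemma~\ref{L:Sn}).
\begin{definition}
\label{D:1}
{\rm (1)} For a measurable function $\mu:\R^N\to[0,\infty]$, the proper solution to problem~\eqref{eq:P} is the increasing limit of $S_n(\min\{\mu,n\})$ as $n\to\infty$.
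\newline
{\rm (2)} A function $u:\R^N\times(0,\infty)\to[0,\infty]$ is a limit solution if it is the pointwise limit of a sequence of proper solutions, each of which has bounded initial data.
\end{definition}
By comparison, any other increasing Lipschitz truncations that agree with $u^p$ on $[0,n]$ produce the same proper solution, so that (1) is the notion used in \cite{GV2}. Every proper solution is a limit solution. Every sequence of limit solutions has a subsequence converging to a limit solution (see Section~4). The solutions constructed in \cite{IM}, including those with measure data, are limits of bounded classical solutions, and so they extend to limit solutions.

Our first theorem gives the structure of an arbitrary limit solution.
\begin{theorem}
\label{T:1}
Assume \eqref{eq:H}, and let $u$ be a limit solution. Then $u$ is continuous with values in $[0,\infty]$, and there is a function $T:\R^N\to[0,\infty]$ such that
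$$
u(x,t)=\infty\quad\mbox{if and only if}\quad t\ge T(x).
$$
In $\{0<t<T(x)\}$, the function $u$ solves \eqref{eq:E} in the sense of distributions and is smooth where it is positive. Moreover, the following hold.
\begin{itemize}
\item[{\rm (1)}] Either $T\equiv\infty$, or $T$ is finite everywhere and
$$
|T(x)-T(x')|\le C|x-x'|^{1/\theta}\quad\mbox{for $x,x'\in\R^N$}.
$$
In the latter case, $T$ is Lipschitz continuous if $m+p=2$.
\item[{\rm (2)}] We have
\begin{align*}
&u(x,t)\le C\big(t^{-q}+(T(x)-t)^{-q}\big)&&\mbox{if $0<t<T(x)$},\\
&u(x,t)\ge c\,(T(x)-t)^{-q}&&\mbox{if $(1-c)T(x)\le t<T(x)<\infty$}.
\end{align*}
\item[{\rm (3)}] We have $cu^p\le\partial_tu\le Cu^p$ wherever $Ct^{-q}<u<\infty$.
\end{itemize}
\end{theorem}
The exponent $1/\theta$ in (1) is the one dictated by the scaling \eqref{eq:scale}. Our main result is that, for $m+p<2$, the blow-up surface is far more regular than scaling predicts.
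\begin{theorem}
\label{T:2}
Assume \eqref{eq:H} and $m+p<2$. Let $u$ be a limit solution with $T\not\equiv\infty$. Then $T$ is of class $C^\infty$ in the open set $\{T>0\}$, and there
$$
|\nabla^jT(x)|\le C_j\,T(x)^{1-j\theta},\qquad j=1,2,\dots,
$$
where $C_j$ depends only on $N$, $m$, $p$, and $j$. Furthermore,
\begin{equation}
\label{eq:ODE}
\Big|\big[(p-1)(T(x)-t)\big]^{q}\,u(x,t)-1\Big|\le C\left(1-\frac t{T(x)}\right)^{\frac{2-m-p}{p-1}}
\end{equation}
whenever $0<(1-c)T(x)\le t<T(x)$.
\end{theorem}
Thus the blow-up surface is smooth even where blow-up begins, where two components of the blow-up region merge, and where a hole closes. By Sard's theorem, the boundary of $\{x:u(x,t)=\infty\}$ is a smooth hypersurface, possibly empty, for almost all $t>0$.

We record two consequences. The first localizes the necessary condition in (A), with the life span replaced by the function $T$. The second is an analogue of the Liouville theorem of Merle and Zaag \cite{MZ}.
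\begin{corollary}
\label{C:1}
Assume \eqref{eq:H}, and let $u$ be a limit solution. As $t\to+0$, $u(t)$ converges vaguely in $\{T>0\}$ to a Radon measure $\nu$, and $\nu(B(z,\sigma))\le C\sigma^{N-2/(p-m)}$ for $0<\sigma<c\,T(z)^\theta$.
\end{corollary}
\begin{corollary}
\label{C:2}
Assume \eqref{eq:H} and $m+p<2$. Every bounded positive classical solution to \eqref{eq:E} in $\R^N\times(-\infty,0)$ equals $[(p-1)(t_0-t)]^{-q}$ for some $t_0>0$.
\end{corollary}
\begin{remark}
\rm
(1) In general $T$ is not constant. If $\mu$ is bounded with compact support and $T\not\equiv\infty$, then Lemma~\ref{L:bar}~(2) and Theorem~\ref{T:1}~(1) show that $T(x)$ is comparable to $|x|^{1/\theta}$ for large $|x|$.
\newline
(2) In view of (B) and (C), the conditions on $m+p$ are the natural ones. The condition $p<p_S$ is necessary for Theorem~\ref{T:1}, because for $p\ge p_S$ there are bounded positive stationary solutions, and these violate assertions (2) and (3).
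\newline
(3) The last two conditions in \eqref{eq:H} are restrictions only if $N\le4$ and $m<3/5$. They are used only in Lemma~\ref{L:energy} and in \eqref{eq:err}. We do not know whether they can be removed.
\end{remark}

Let us explain the proofs. The central step is the inequality $\partial_tu\ge cu^p$ in Theorem~\ref{T:1}~(3). Friedman and McLeod \cite{FM} showed how such an inequality is propagated by the maximum principle. Here we must show that it arises by itself. With $y=\partial_tu/u^p$, our main new tool is the \emph{nonnegative} functional
$$
\int_{\{y<y_0\}}u^{p+m}\left(\frac{p-m}{p+m}-y+c_0\,y_+^{\frac{m+p-1}{p-1}}\right)\dee x .
$$
The first two terms, integrated over all of $\R^N$, give twice the usual energy. For suitable $c_0$ and $y_0\in(0,1)$, the third term lets us discard the region $\{y\ge y_0\}$ and still keep a dissipation inequality. The functional therefore does not see the blow-up surface, where the usual energy is $-\infty$.

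As in the work of Quittner \cite{Q}, small dissipation leads to a stationary solution, which the theorem of Gidas and Spruck \cite{GS} excludes. We combine this with the doubling argument of \cite{PQS} and a covering argument. For Theorem~\ref{T:2}, we show that the cone of directions in which $u$ increases opens at a definite rate, in the spirit of \cite{Ca,CF}. We then gain derivatives in hodograph variables (cf.\ \cite{KN}).

Section~2 contains elementary facts on the truncated equation. Section~3 proves the monotonicity in time. Theorem~\ref{T:1} and Corollary~\ref{C:1} are proved in Section~4, and Theorem~\ref{T:2} and Corollary~\ref{C:2} in Section~5. From now on we assume \eqref{eq:H}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for solutions to the truncated equation}
%%%%%%%%%%%%%%%%%%%%%%
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ in $[0,1]$ and $\chi=0$ in $[2,\infty)$. For $n>0$, define $\Gamma_n$ and $g_n$ by $\Gamma_n(0)=\Gamma_n'(0)=0$ and
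\begin{equation}
\label{eq:gn}
\Gamma_n''(U)=\chi(n^{-m}U)\,\frac{\dee^2}{\dee U^2}U^{\frac{m+p-1}m},\qquad g_n(u):=u^{1-m}\Gamma_n(u^m).
\end{equation}
Then $\Gamma_n$ is convex, $g_n$ is nondecreasing in $n$, $g_n(u)=u^p$ for $u\le n$, $0<g_n(u)\le u^p$ for $u>0$, and $0\le g_n'\le Cn^{p-1}$.

A \emph{regular solution of level $n$} is a smooth, positive, spatially periodic solution to
\begin{equation}
\label{eq:En}
\partial_tu=\Delta u^m+g_n(u)\quad\mbox{in}\quad\R^N\times[0,\infty).
\end{equation}
Every smooth positive periodic initial function generates one (see \cite{LSU}). The scaling \eqref{eq:scale} changes the level to $\tau^qn$. We use the notation
$$
U:=u^m,\qquad D:=mu^{m-1},\qquad w:=\frac{u^{1-p}}{p-1},\qquad G:=\frac{\partial_tu}u,\qquad y:=\frac{\partial_tu}{g_n(u)},
$$
and the constants
\begin{equation}
\label{eq:const}
\alpha:=\frac{m+p-1}{p-1},\qquad k:=2m+p-1,\qquad d:=\frac{p-m}{p+m},\qquad y_0:=\frac{kd}{2m}.
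\end{equation}
The inequality $p(p-1)\le2m^2$ gives $p-1<m$ and $(p-1)(p-m)<4m^2$. These mean that $\alpha>2$ and $y_0\in(0,1)$. We have $D=c_Dw^\gamma$ with $c_D:=m(p-1)^\gamma$, and a direct calculation gives
\begin{align}
\label{eq:w}
&\partial_tw=-u^{-p}g_n(u)+c_Dw^\gamma\left(\Delta w-\alpha w^{-1}|\nabla w|^2\right),\\
\label{eq:G}
&u\,\partial_tG=mU\Delta G+2m\nabla U\cdot\nabla G-(1-m)uG^2+\big(ug_n'(u)-mg_n(u)\big)G.
\end{align}

Since $\theta\ge1$, the formula $\varrho((x,t),(x',t')):=\max\{|x-x'|^{1/\theta},|t-t'|\}$ defines a metric. Its balls are
$$
Q(X,\tau):=B(x,\tau^\theta)\times(t-\tau,t+\tau),\qquad X=(x,t).
$$
Besides the standard theory of uniformly parabolic equations, we use two known results.
\begin{itemize}
\item[(R)] (\cite{Sa}; see also \cite[Appendix~B]{DGV}.) Positive classical solutions to $\partial_tu=\Delta u^m+f$ in an open cylinder, with $u\le M$ and $|f|\le M$, have on each compact subset a modulus of continuity that depends only on $N$, $m$, $M$, the cylinder, and the subset.
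\item[(L)] (\cite{GS}; elementary if $N\le2$.) If $m<p<p_S$, then $\Delta U+U^{p/m}=0$ has no positive classical solution in $\R^N$.
\end{itemize}

The first lemma justifies Definition~\ref{D:1}. Its proof follows Herrero and Pierre \cite{HP}.
\begin{lemma}
\label{L:Sn}
Let $0\le\mu\in L^\infty(\R^N)$. Consider regular solutions of level $n$ whose initial data are uniformly bounded and converge to $\mu$ in $L^1_{\rm loc}$. They converge locally uniformly in $\R^N\times(0,\infty)$ to a function $S_n\mu$, which depends only on $n$ and $\mu$ and is nondecreasing in both. A positive classical solution $u\le n$ to \eqref{eq:E} in $\R^N\times[0,t_1]$ coincides there with $S_nu(0)$.
\end{lemma}
{\bf Proof.}
Subsequential limits exist by (R). Let $u$ and $\tilde u$ be such limits, or classical solutions as in the statement, corresponding to $\mu\le\tilde\mu$ and $n\le\tilde n$. Let $A$ be the Lipschitz constant of $g_n$. Kato's inequality passes to the limit and gives
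$$
e^{-At}(u-\tilde u)_+(t)\le\Delta W,\qquad W:=\int_0^te^{-As}(u^m-\tilde u^m)_+(s)\,\dee s.
$$
Since $W$ is bounded, the averages of $(u-\tilde u)_+(t)$ over balls of radius $R$ are $O(R^{-2})$, locally uniformly in $t$. As $(u^m-\tilde u^m)_+\le(u-\tilde u)_+^m$, the averages of $W$ tend to $0$ as $R\to\infty$. But $W$ is nonnegative and subharmonic. Hence $W=0$ and $u\le\tilde u$, which proves all the assertions.
$\Box$\medskip

The next lemma consists of variants of the estimates of Friedman and McLeod \cite{FM} and of B\'enilan and Crandall \cite{BeC}.
\begin{lemma}
\label{L:max}
{\rm (1)} Let $u$ be a positive solution to \eqref{eq:En} or \eqref{eq:E} that is smooth in $B(z,r)\times(t-r,t]$. If $y\ge y_0$ in this set, then $y(z,t)>y_0$.
\newline
{\rm (2)} A regular solution of level $n$ satisfies $G\le C(t^{-1}+n^{p-1})$.
\end{lemma}
{\bf Proof.}
Set $\xi:=\partial_tu-y_0g_n(u)$. We have $Dg_n(u)=m\Gamma_n(U)$, $\Delta U=\xi-(1-y_0)g_n$, and $g_n'-m\Gamma_n'=(1-m)g_n/u$. Therefore
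$$
\partial_t\xi=\Delta(D\xi)+\big(my_0\Gamma_n'+(1-y_0)g_n'\big)\xi+my_0\Gamma_n''|\nabla U|^2+y_0(1-y_0)(1-m)\frac{g_n^2}u .
$$
If $\xi(z,t)=0$, then $\partial_t\xi\le0\le\Delta(D\xi)$ at this point, which is impossible. This proves (1). Assertion~(2) follows from \eqref{eq:G} by comparison with $(t^{-1}+\sup g_n')/(1-m)$.
$\Box$

\begin{lemma}
\label{L:bar}
Let $u$ be a regular solution, $z\in\R^N$, $t_1\ge0$, and $\tau>0$.
\begin{itemize}
\item[{\rm (1)}] Let $a\in(0,1]$ and $L\ge1$. If $u\ge a\tau^{-q}$ in $B(z,a\tau^\theta)\times[t_1,t_1+a\tau]$, then $u(t_1+a\tau)\ge c_{a,L}\tau^{-q}$ in $B(z,L\tau^\theta)$, where $c_{a,L}>0$ depends only on $N$, $m$, $a$, and $L$.
\item[{\rm (2)}] There is $L_0=L_0(N,m,p)\ge3$ such that, if $w(t_1)>6\tau$ in $B(z,L_0\tau^\theta)$, then $w\ge\tau$ in $B(z,\tau^\theta)\times[t_1,t_1+2\tau]$.
\end{itemize}
\end{lemma}
{\bf Proof.}
We may assume that $z=0$, $t_1=0$, and $\tau=1$. Let $\varphi:=|x|^{-N}-(2L)^{-N}$, so that $\Delta\varphi=2N|x|^{-N-2}$. For small $\epsilon>0$, the function $t^{1/(1-m)}(\epsilon\varphi)^{1/m}$ is a subsolution to $\partial_tu=\Delta u^m$ in $\{a<|x|<2L\}\times(0,a]$, and it lies below $u$ on the parabolic boundary. This proves (1).

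For (2), let $\underline w:=6-2t-6|x|^2/L_0^2$. At a first contact point of $w$ and $\underline w$ we would have $0<w\le6$, $|x|<L_0$, $\partial_tw\le-2$, $|\nabla w|\le12/L_0$, and $\Delta w\ge-12N/L_0^2$. Since $\gamma\ge1$, \eqref{eq:w} gives $\partial_tw\ge-1-CL_0^{-2}$ there, a contradiction for large $L_0$. Hence $w>\underline w$, and (2) follows.
$\Box$\medskip

We say that $u$ \emph{grows above $M$} in a set if $y\ge y_0$ at every point of the set where $u\ge M$. Note that $\partial_tw=-y$ where $u\le n$. Consequently, if $u$ grows above $M$ in $\{x\}\times[t_1,t_2]$ and $u(x,t_1)\ge M$, then
\begin{equation}
\label{eq:burn}
\mbox{$u(x,\cdot)$ increases in $[t_1,t_2]$,\quad and\quad $u(x,t)\ge n$ for $t_1+y_0^{-1}w(x,t_1)\le t\le t_2$}.
\end{equation}
\begin{lemma}
\label{L:spread}
There are $c_1\in(0,1)$ and $\Lambda\ge1$, depending only on $N$, $m$, and $p$, with the following property. Suppose that a regular solution $u$ of level $n$ grows above $c_1\tau^{-q}$ in $B(z,2\tau^\theta)\times[t_1,t_2]$ and that $u(t_1)\ge\tau^{-q}$ in $B(z,\tau^\theta)$. Then $u\ge n$ in $B(z,2\tau^\theta)\times[t_1+\Lambda\tau,t_2]$.
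\end{lemma}
{\bf Proof.}
We may assume that $t_2\ge t_1+\tau$. By \eqref{eq:burn}, the lower bound in $B(z,\tau^\theta)$ persists. Lemma~\ref{L:bar}~(1) then gives $u(t_1+\tau)\ge c_1\tau^{-q}$ in $B(z,2\tau^\theta)$, and we apply \eqref{eq:burn} again.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%
\section{Monotonicity in time}
%%%%%%%%%%%%%%%%%%%%%%
For a regular solution, set $\Sigma:=\{y\le y_0\}$. The goal of this section is the following proposition.
\begin{proposition}
\label{P:mono}
There are $K\ge1$ and $n_2\ge1$, depending only on $N$, $m$, and $p$, such that every regular solution of level $n\ge n_2\|u(0)\|_{L^\infty}$ satisfies $u\le Kt^{-q}$ in $\Sigma$.
\end{proposition}
The proof is a continuity argument. In the next four lemmas, $u$ is a regular solution of level $n$ such that, for some $t_*>0$,
\begin{equation}
\tag{M}\label{eq:M}
u(0)\le n/n_0\quad\mbox{in $\R^N$},\qquad u\le n/n_0\quad\mbox{in $\Sigma\cap\{t\le t_*\}$}.
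\end{equation}
Here $n_0=n_0(N,m,p)\ge2$ is a large constant, chosen in the proofs of Lemmas~\ref{L:seed} and \ref{L:eps}. The constants in Lemmas~\ref{L:seed} and \ref{L:local} do not change when $n_0$ is increased. Condition~\eqref{eq:M} is invariant under \eqref{eq:scale}.

We first show that a point at the truncation level soon gives rise to a whole ball at that level.
\begin{lemma}
\label{L:seed}
Assume \eqref{eq:M}, and set $\tau_0:=n^{1-p}$. If $u(x_1,t_1)\ge n$, then $u\ge n$ in $B(x_1,\tau_0^\theta)\times[t_1+C\tau_0,t_*]$.
\end{lemma}
{\bf Proof.}
By scaling, let $n=1$. We may assume that $t_*\ge t_1+C$ with $C$ so large that all times below lie in $[0,t_*]$. In this time interval $u$ grows above $2/n_0$.

The function $H(x):=\inf\{t:u(x,t)\ge1\}$ is lower semicontinuous. Comparison with the ODE gives $H\ge2$ if $n_0$ is large. Let $x'$ minimize $H(x)+\Lambda|x-x_1|$, and set $t':=H(x')-1$. Then
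\begin{equation}
\label{eq:min}
t'+\Lambda|x'-x_1|\le t_1,\qquad H(x)\ge H(x')-\Lambda|x-x'|\quad\mbox{for $x\in\R^N$}.
\end{equation}
Hence $u\le1$ in $B(x',1/(2\Lambda))\times[0,t'+1/2]$. Since $u(x',t'+1)=1$, Lemma~\ref{L:max}~(2) gives $u(x',t')\ge c$. By (R), we have $u(t')\ge a$ in $B(x',a)$ for some $a=a(N,m,p)\in(0,1]$.

If $n_0$ is large, then \eqref{eq:burn} and Lemma~\ref{L:bar}~(1) give $u(t'+a)\ge c$ in $B(x',1)$, and then $u(t'+C)\ge1$ in $B(x',1)$. By Lemma~\ref{L:spread} with $\tau=1$, we can move the center of such a unit ball by any distance up to $1$ in time $\Lambda$. Thus $u\ge1$ in $B(x_1,1)$ from the time $t'+C+\Lambda(|x'-x_1|+1)$ on. The lemma follows from \eqref{eq:min}.
$\Box$\medskip

The next lemma is an inequality of Harnack type.
\begin{lemma}
\label{L:local}
Assume \eqref{eq:M}. There is $n_1=n_1(N,m,p)\ge2$ with the following property. Let $X=(z,t)$, $0<\tau\le t\le t_*$, and $n\ge n_1\tau^{-q}$. Suppose that $u(X)\le\tau^{-q}$ and that $u$ grows above $\tau^{-q}$ in $B(z,\tau^\theta)\times[t-\tau,t]$. Then $u\le C\tau^{-q}$ in $Q(X,c\tau)$.
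\end{lemma}
{\bf Proof.}
After a scaling and a translation, $\tau=1$ and $X=(0,0)$. We choose a small $s>0$ first and a large $n_1$ afterwards. The constants in the two steps do not depend on $s$.
\step{1}
We claim that $w\ge y_0s/4$ in $B(0,(L_0+1)s^\theta)\times[-2s,-s/2]$. Otherwise, \eqref{eq:burn} gives $u(x_1,-s/4)\ge n$ for some $x_1$ in this ball.

Let $a\in(0,1/8)$ and $\tau_j:=2^{j/\theta}n^{1-p}$. If $n_1$ is large, there is a largest $J\ge0$ with $\tau_J\le as$. Apply Lemma~\ref{L:seed}, and then Lemma~\ref{L:spread} with $\tau=\tau_0,\dots,\tau_J$ in turn. This is allowed because $n\ge\tau_j^{-q}$ and, for small $s$, $c_1\tau_j^{-q}\ge1$. Since $\sum_{j\le J}\tau_j\le Cas$, we obtain
$$
u\ge n\ge s^{-q}\quad\mbox{in}\quad B(x_1,(as)^\theta)\times[-s/4+Cas,0],
$$
with $C$ independent of $a$. Fix $a$ so that $Ca\le1/8$. Then Lemma~\ref{L:bar}~(1) yields $u(0,0)\ge cs^{-q}$, which is false for small $s$.
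\step{2}
We claim that $w(-s)>6s$ in $B(0,L_0s^\theta)$. Suppose that this fails at a point $x_1$. By Step~1 and (R), applied after scaling by $s$, there is $a'=a'(N,m,p)\in(0,1]$ such that $u(-s)\ge a's^{-q}$ in $B(x_1,a's^\theta)$. For small $s$, this bound persists up to $t=0$ by \eqref{eq:burn}. Lemma~\ref{L:bar}~(1) again gives the contradiction $u(0,0)\ge cs^{-q}$.

Lemma~\ref{L:bar}~(2) now shows that $w\ge s$ in $Q(X,s)$, as required.
$\Box$\medskip

For a Borel set $A\subset\R^N\times(0,\infty)$, define the dissipation
$$
\cD(A):=\iint_{A\cap\{y<y_0,\ t\le t_*\}}u^{m-1}|\partial_tu|^2\,\dee x\,\dee t.
$$
Under \eqref{eq:scale} it is multiplied by $\tau^\eta$, where $\eta:=q(p+m)-N\theta$. The condition $p<p_S$ is equivalent to $\eta>0$.
\begin{lemma}
\label{L:eps}
Assume \eqref{eq:M}. Let $X=(z,t)$ and $0<\tau\le t\le t_*$. If $\tau^\eta\cD(Q(X,\tau))\le1$, then $u\le C\tau^{-q}$ in $\Sigma\cap Q(X,\tau/2)\cap\{t\le t_*\}$.
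\end{lemma}
{\bf Proof.}
We take $n_0\ge4^qn_1$. Suppose that the lemma is false. Then, for each integer $j$, there is a solution satisfying the hypotheses for which the maximum of $(\tau-\varrho(Y,X))u(Y)^{p-1}$ over $Y\in\Sigma\cap\overline{Q(X,\tau)}\cap\{t\le t_*\}$ exceeds $2j$.

Translate a maximum point $Y$ to the origin, and rescale by $u(Y)^{1-p}$. We obtain solutions $u_j$, whose levels are at least $n_0$ by \eqref{eq:M}, such that
$$
u_j(0)=1,\qquad0\in\Sigma_j,\qquad u_j\le2^q\ \mbox{ in }\ \Sigma_j\cap Q(0,j)\cap\{t\le0\},\qquad\cD_j(Q(0,j))\le j^{-\eta}.
$$
Let $F\subset\R^N\times(-\infty,0]$ be compact. For large $j$, Lemma~\ref{L:local} with $\tau=1/4$ applies at every point of $F$ where $u_j\le4^q$. By (R), the functions $\min\{u_j,4^q\}$ are equicontinuous on $F$. A subsequence converges locally uniformly in $\R^N\times(-\infty,0]$ to a function $v$.

In the relatively open set $O:=\{0<v<4^q\}$, the convergence is smooth and $v$ solves \eqref{eq:E}. Since the dissipations tend to zero, the continuous function $\bar y:=\partial_tv/v^p$ takes its values in $\{0\}\cup[y_0,\infty)$ in $O$. We have $\bar y(0)\le y_0$, and Lemma~\ref{L:max}~(1) excludes equality. Therefore $\bar y=0$ in the component $O_0$ of $O$ containing the origin. Each point of $O_0$ lies in $\Sigma_j$ for large $j$, so that $v\le2^q$ in $O_0$.

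Since $u_j\ge1/2$ in a fixed backward neighborhood of the origin, Lemma~\ref{L:bar}~(1) gives $v(\cdot,0)>0$ in $\R^N$. Hence $\{x:(x,0)\in O_0\}$ is both open and closed, and it equals $\R^N$. Then $v(\cdot,0)^m$ contradicts (L).
$\Box$\medskip

We come to the local dissipation inequality for the functional described in Section~1.
\begin{lemma}
\label{L:energy}
Assume \eqref{eq:M}. For every nonnegative $\zeta\in C_c^\infty(\R^N\times(0,\infty))$,
$$
\int\zeta\,\dee\cD\le C\int_0^{t_*}\!\!\int_{\R^N}(y_0-y)_+\Big(u^{p+m}|\partial_t\zeta|+u^k|\Delta\zeta|+u^k|\nabla\log u||\nabla\zeta|\Big)\,\dee x\,\dee t.
$$
\end{lemma}
{\bf Proof.}
With the constants \eqref{eq:const}, set
$$
c_0:=\frac{p-1}k\,y_0^{1-\alpha},\qquad\Theta(y):=d-y+c_0y_+^\alpha.
$$
The function $\Theta$ is convex and of class $C^2$, and it satisfies $\Theta(y_0)=0$ and $\Theta'(y_0)=-m/k$. Thus
\begin{equation}
\label{eq:Theta}
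-1\le\Theta'(y)<0\quad\mbox{and}\quad0\le\Theta(y)\le y_0-y\qquad\mbox{for $y\le y_0$}.
\end{equation}
\step{1}
We compute in $\{u<n\}$, which contains $\Sigma\cap\{t\le t_*\}$. There $G=u^{p-1}y$, and
$$
u^{p+m}\Theta(y)=\big(d\,u^{p+m}-U\partial_tu\big)+c_0uG_+^\alpha.
$$
From $\partial_t^2u=\Delta\partial_tU+pu^{p-1}\partial_tu$ and $U\Delta\partial_tU=m\dv(U^2\nabla G)+(\partial_tu-u^p)\partial_tU$, we get
$$
\partial_t\big(d\,u^{p+m}-U\partial_tu\big)=-m\dv(U^2\nabla G)-2m\,u^{2p+m-1}y^2.
$$
From \eqref{eq:G} and $\Delta U=uG-u^p$, we get
$$
\partial_t(uG_+^\alpha)=m\Delta(UG_+^\alpha)-m\alpha(\alpha-1)UG_+^{\alpha-2}|\nabla G|^2+u^{2p+m-1}y_+^\alpha(b_1-b_2y),
$$
where $b_2:=(\alpha-1)(1-m)$ and $b_1:=\alpha(p-m)+m=p+m+b_2$. Consequently,
\begin{equation}
\label{eq:pt}
\partial_t\big(u^{p+m}\Theta(y)\big)\le\dv V-\big(2m-c_0f(y)\big)u^{m-1}|\partial_tu|^2,
\end{equation}
where $f(y):=y_+^{\alpha-2}(b_1-b_2y)$ and $V:=-mU^2\nabla G+mc_0\nabla(UG_+^\alpha)$. Since $UG_+^\alpha=u^ky_+^\alpha$ and $kd=2my_0$, we can rewrite the flux as
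\begin{equation}
\label{eq:V}
V=m\nabla\big(u^k\Theta(y)\big)-2m^2(y_0-y)u^k\nabla\log u.
\end{equation}
\step{2}
The function $f$ is nondecreasing in $(-\infty,1]$ provided that $(\alpha-2)b_1\ge(\alpha-1)b_2$. This inequality is equivalent to $(\alpha-1)k\ge p+m$, that is, to $2m^2\ge p(p-1)$. Hence, for $y\le y_0$,
\begin{equation}
\label{eq:coer}
2m-c_0f(y)\ge2m-\frac{(p-1)(b_1-b_2y_0)}{ky_0}=\frac{m(1-m)(1-y_0)}{ky_0}>0.
\end{equation}
The equality follows from $(p-1)b_2=m(1-m)$ and
$$
2my_0(k+1-m)=k(p-m)=(p-1)(p+m)+2m(1-m).
$$
\step{3}
Let $\chi_\delta$ be smooth and nonincreasing, equal to $1$ for $y\le y_0-\delta$ and to $0$ for $y\ge y_0$, with $|\chi_\delta'|\le2/\delta$. Multiply \eqref{eq:pt} by $\chi_\delta(y)\zeta$, integrate over $\R^N\times(0,t_*)$, and integrate the divergence by parts.

By \eqref{eq:V}, we have $V=mu^k\Theta'(y)\nabla y+O(|y-y_0|)$ on the support of $\zeta$, with a constant that depends on $u$. By \eqref{eq:Theta}, we have $\chi_\delta'\Theta'\ge0$. Therefore
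$$
-\iint\zeta\chi_\delta'(y)\,V\cdot\nabla y\,\dee x\,\dee t\le C_u\iint_{\{y_0-\delta<y<y_0\}}\zeta\,\dee x\,\dee t\to0\quad\mbox{as $\delta\to0$}.
$$
Using \eqref{eq:coer}, we arrive at
$$
c\int\zeta\,\dee\cD\le-\iint_{\{y<y_0,\ t<t_*\}}\Big(\zeta\,\partial_t\big(u^{p+m}\Theta(y)\big)+V\cdot\nabla\zeta\Big)\,\dee x\,\dee t.
$$
The function $\Theta(y){\bf 1}_{\{y<y_0\}}$ is nonnegative and locally Lipschitz. We may therefore integrate by parts in $t$ and in the first term of \eqref{eq:V}. The boundary term at $t=t_*$ is nonpositive, and the lemma follows from \eqref{eq:Theta}.
$\Box$\medskip

\noindent{\bf Proof of Proposition~\ref{P:mono}.}
In Steps~1 and 2 we assume \eqref{eq:M} and prove that
\begin{equation}
\label{eq:top}
u\le Kt_*^{-q}\quad\mbox{in}\quad\Sigma\cap\{t=t_*\}.
\end{equation}
By scaling, let $t_*=1$. Fix $X_*=(z,1)$ and set $\Phi(\rho):=\cD(Q(X_*,\rho))$. Let $1/4\le\rho<\rho'\le1/2$, $\delta:=(\rho'-\rho)/2$, and $\epsilon\in(0,1)$.
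\step{1}
We construct a covering adapted to $\cD$. For $X\in A:=Q(X_*,\rho+\delta)\cap\{t\le1\}$, let $\tau(X)$ be the largest $\tau\le\epsilon\delta$ such that $\tau^\eta\cD(Q(X,\tau))\le1$. These radii are bounded away from zero. By Vitali's lemma, there are finitely many $X_i\in A$, with $r_i:=\tau(X_i)$, such that the balls $Q(X_i,r_i/10)$ are disjoint and the balls $Q(X_i,r_i/2)$ cover $A$. We claim that
\begin{equation}
\label{eq:pack}
\sum_ir_i^{-\eta}\le C\Phi(\rho')+C(\epsilon\delta)^{-\eta-N\theta-1}.
\end{equation}
At most $C(\epsilon\delta)^{-N\theta-1}$ indices satisfy $r_i=\epsilon\delta$, and they account for the last term. The other balls $Q_i:=Q(X_i,r_i)$ lie in $Q(X_*,\rho')$ and satisfy $\cD(Q_i)=r_i^{-\eta}$. Go through them in order of increasing radius, and select each one that misses all those selected before.

Every $Q_i$ then meets a selected $Q_j$ with $r_j\le r_i$. For fixed $j$ and $l\ge0$, at most $C$ balls $Q_i$ with $2^lr_j\le r_i<2^{l+1}r_j$ meet $Q_j$, because the $Q(X_i,r_i/10)$ are disjoint. Since $\eta>0$, these indices contribute at most
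$$
C\sum_{j\ {\rm selected}}r_j^{-\eta}\sum_{l\ge0}2^{-l\eta}\le C\sum_{j\ {\rm selected}}\cD(Q_j)\le C\Phi(\rho').
$$
This proves \eqref{eq:pack}.
\step{2}
Apply Lemma~\ref{L:energy} to a function $\zeta$ that equals $1$ in $Q(X_*,\rho)$, is supported in $Q(X_*,\rho+\delta)$, and satisfies
$$
|\partial_t\zeta|\le C\delta^{-1},\qquad|\nabla\zeta|\le C\delta^{-\theta},\qquad|\Delta\zeta|\le C\delta^{-2\theta}.
$$
We estimate the contribution of $Q(X_i,r_i/2)$ to the right-hand side. Rescale by $r_i$, and let $Q'$ be the image of $Q(X_i,r_i/2)\cap\{t\le1\}$. After rescaling, the three derivatives of $\zeta$ are at most $C\epsilon$, and $\cD(Q')\le1$. By Lemma~\ref{L:eps}, $u<M$ in $\Sigma\cap Q'$ for some $M=M(N,m,p)$.

Let $\psi(x)$ be a cutoff function equal to $1$ on the base of $Q'$. Testing $\partial_tu\ge\Delta U$ with $(U^{-1}-M^{-m})_+\psi^2$, we find that
$$
\frac{\dee}{\dee t}\int\psi^2\int_0^u(v^{-m}-M^{-m})_+\,\dee v\,\dee x\ge\frac12\int_{\{u<M\}}\psi^2|\nabla\log U|^2\,\dee x-2\int|\nabla\psi|^2\,\dee x.
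$$
The inner integral on the left is bounded because $m<1$. Hence $\iint_{\Sigma\cap Q'}|\nabla\log u|^2\le C$. By the Cauchy--Schwarz inequality and $m\ge1/3$, the rescaled contribution is at most
\begin{equation}
\label{eq:err}
C\epsilon\left(\iint_{Q'}u^{2p+m-1}(y_0-y)_+^2\right)^{\frac12}
\left(\iint_{\Sigma\cap Q'}\Big(u^{m+1}+u^{3m-1}\big(1+|\nabla\log u|^2\big)\Big)\right)^{\frac12}\le C\epsilon.
\end{equation}
Here the first integral is bounded by $C+2\cD(Q')$. In the original variables the contribution is at most $C\epsilon r_i^{-\eta}$.

We sum over $i$, use \eqref{eq:pack}, and fix $\epsilon$ small. This gives
$$
\Phi(\rho)\le\tfrac12\Phi(\rho')+C(\rho'-\rho)^{-\eta-N\theta-1}.
$$
As $\Phi$ is bounded, the usual iteration (see \cite[Lemma~6.1]{Giu}) yields $\Phi(1/4)\le C$. Thus $\tau^\eta\Phi(\tau)\le1$ for some $\tau=\tau(N,m,p)\in(0,1/4]$, and Lemma~\ref{L:eps} gives \eqref{eq:top}.
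\step{3}
It remains to verify \eqref{eq:M} for all $t_*$. By scaling, let $\|u(0)\|_{L^\infty}=1$. Then $u\le2$ up to a time $t_0=t_0(p)>0$. Set $\ell:=3+Kt_0^{-q}$ and $n_2:=n_0\ell$.

Suppose that the closed periodic set $\Sigma\cap\{u\ge\ell\}$ is not empty, and let $t_*>t_0$ be the first time it meets. Then $y\ge y_0$ in $\{u>\ell,\ t\le t_*\}$, and the inequality is strict by Lemma~\ref{L:max}~(1). Thus $u\le\ell\le n/n_0$ in $\Sigma\cap\{t\le t_*\}$, and \eqref{eq:M} holds. Now \eqref{eq:top} gives $\ell\le Kt_0^{-q}$, a contradiction. Hence $u<\ell$ in $\Sigma$, and \eqref{eq:top} holds for every $t_*>0$.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T:1}}
%%%%%%%%%%%%%%%%%%%%%%
We call a regular solution \emph{admissible} if $n\ge n_2\|u(0)\|_{L^\infty}$. As we have just seen, it satisfies \eqref{eq:M} for all $t_*$. Set $K_1:=2^{q+1}K$, and let $X=(x,t)$. By Proposition~\ref{P:mono}, Lemma~\ref{L:local} applies with $\tau=M^{1-p}\le t/2$ and shows that
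\begin{equation}
\label{eq:H1}
u\le CM\ \mbox{ in }\ Q(X,cM^{1-p})\qquad\mbox{if}\quad u(X)\le M\quad\mbox{and}\quad K_1t^{-q}\le M\le n/n_1.
\end{equation}
If $M=u(X)$ here, then (R) gives $M/2\le u\le2M$ in a smaller ball of comparable radius. Interior estimates for uniformly parabolic equations and Proposition~\ref{P:mono} then give
\begin{equation}
\label{eq:H2}
\partial_tw\le-y_0,\qquad|\partial_x^\beta\partial_t^jw|\le C_{\beta,j}\,w^{1-j-\theta|\beta|}
\end{equation}
for all $\beta$ and $j$, at every point where $K_1t^{-q}\le u\le n/n_1$.
\medskip

\noindent{\bf Proof of Theorem~\ref{T:1}.}
\step{1}
We pass to the limit. Give $[0,\infty]$ a metric compatible with its usual topology. Let $u_j$ be admissible solutions whose levels tend to $\infty$. By \eqref{eq:H1} and (R), for each $M$ the functions $\min\{u_j,M\}$ are equicontinuous on compact subsets of $\R^N\times(0,\infty)$. Hence a subsequence of $u_j$ converges locally uniformly with values in $[0,\infty]$.

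Let $\mathcal U$ be the set of all such limits. By a diagonal argument, $\mathcal U$ is compact for locally uniform convergence. By Lemma~\ref{L:Sn}, a proper solution with bounded initial data belongs to $\mathcal U$, and it is a limit of admissible solutions with uniformly bounded initial data. The limit solutions are exactly the closure of these proper solutions in $\mathcal U$.

Let $u$ be a limit solution, and let $u_j\to u$ as above. Then $u$ is continuous. It solves \eqref{eq:E} in the sense of distributions in the open set $\{u<\infty\}$, and the convergence is smooth in $\{0<u<\infty\}$. Estimate~\eqref{eq:H1} holds for $u$ with no upper restriction on $M$. Estimate~\eqref{eq:H2} holds in
\begin{equation}
\label{eq:R}
\cR:=\{K_1t^{-q}<u<\infty\}=\{0<w<c_*t\},\qquad c_*:=\frac{K_1^{1-p}}{p-1}.
\end{equation}
Since $\partial_tw=-\partial_tu/u^p$, assertion~(3) follows.

If $u(x,t)=\infty$, then Proposition~\ref{P:mono} shows that $u_j(x,\cdot)$ increases in $[t,\infty)$ for large $j$. Therefore $\{u=\infty\}=\{t\ge T(x)\}$, where $T(x):=\inf\{t>0:u(x,t)=\infty\}$.
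\step{2}
We prove (2). If $(x,t)\in\cR$, then $\{x\}\times[t,T(x))\subset\cR$, and \eqref{eq:H2} gives $T(x)-t\le w(x,t)/y_0$. At the other points with $t<T(x)$, we have $u\le K_1t^{-q}$. This proves the upper bound.

If $0<T(x)<\infty$, then $w(x,t)\to0$ as $t\nearrow T(x)$. We integrate \eqref{eq:H2} backward in time for as long as $w<c_*t$, and obtain
\begin{equation}
\label{eq:two}
(x,t)\in\cR,\quad y_0(T(x)-t)\le w(x,t)\le C(T(x)-t)\quad\mbox{for $(1-c)T(x)\le t<T(x)$}.
\end{equation}
This proves the lower bound.
\step{3}
We prove (1). Let $T(x)<T(x')\le\infty$, let $h$ be a finite number with $0<2h\le T(x')-T(x)$, and set $t:=T(x)+h$. By (2), we have $u(x',t)\le Ch^{-q}$. By \eqref{eq:H1}, $u(t)$ is finite in $B(x',ch^\theta)$. Since $u(x,t)=\infty$, it follows that $ch^\theta\le|x-x'|$. Hence $T(x')$ is finite and $T(x')-T(x)\le C|x-x'|^{1/\theta}$.
$\Box$\medskip

\noindent{\bf Proof of Corollary~\ref{C:1}.}
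By scaling, let $\sigma=1$. If $c$ is small, then Theorem~\ref{T:1} gives $T\ge2$ and $u(1)\le C$ in $B(z,2)$. Let $\zeta$ be a high power of a cutoff function that is supported in $B(z,2)$ and equals $1$ in $B(z,1)$. As in \cite{HP}, H\"older's inequality gives
$$
\frac{\dee}{\dee t}\int u\zeta\,\dee x\ge-C\left(\int u\zeta\,\dee x\right)^m.
$$
Thus $\int_{B(z,1)}u(t)\,\dee x\le C$ for $t\in(0,1)$. Consequently, for $0\le\psi\in C_c^\infty(B(z,1))$, the function $\int u(t)\psi\,\dee x+C_\psi t$ is nondecreasing for a suitable constant $C_\psi$. It therefore has a limit as $t\to+0$, and the corollary follows.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T:2}}
%%%%%%%%%%%%%%%%%%%%%%
In this section $m+p<2$, so that $\theta>1$ and $\gamma>1$. Where $\partial_tu>0$, the level sets of $u$ are graphs over the $x$-space, with slope
$$
\omega:=-\frac{\nabla u}{\partial_tu}=-\frac{\nabla w}{\partial_tw}.
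$$
Since $\nabla u$ and $\partial_tu$ solve the same linearized equation, we have
\begin{equation}
\label{eq:A}
\cA\omega=0,\qquad\cA:=\partial_t-D\Delta-b\cdot\nabla,\qquad b:=2D\nabla\log(D\partial_tu),
\end{equation}
both for \eqref{eq:E} and for \eqref{eq:En}. Wherever \eqref{eq:H2} holds,
\begin{equation}
\label{eq:b}
|b|\le Cw^{\theta-1},\qquad|\omega|\le Cw^{1-\theta}.
\end{equation}
The second bound degenerates at the blow-up surface. We first show that $w$ can be replaced by $t$ in it.
\begin{proposition}
\label{P:Lip}
Every limit solution satisfies $|\omega|\le Ct^{1-\theta}$ in $\cR$.
\end{proposition}
{\bf Proof.}
Convergence in $\mathcal U$ is smooth near each point of $\cR$. It therefore suffices to treat a proper solution $u$ with bounded initial data.
\step{1}
We show that $\omega$ is bounded in $\cR$, by a constant that depends on the data. Write $u$ as a limit of admissible solutions $u_j$ with uniformly bounded initial data. The $u_j$ are uniformly bounded for a short time. Hence there is $\ell$, independent of $j$, such that $\ell\ge K_1t^{-q}$ in $\{u_j\ge\ell\}$. In particular, $\partial_tu_j>0$ in this set.

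For large $j$, \eqref{eq:b} gives $|\omega_j|\le C_\ell$ on $\{u_j=\ell\}$. By \eqref{eq:A}, periodicity, and the maximum principle, the same bound holds in $\{u_j\ge\ell\}$. Letting $j\to\infty$, we bound $\omega$ in $\cR\cap\{u>\ell\}$. In the rest of $\cR$ we use \eqref{eq:b}.
\step{2}
Set $\Omega(t_1):=\sup_{\cR\cap\{t\ge t_1\}}|\omega|$. We claim that there are $S>0$ and $\epsilon\in(0,1/2]$, depending only on $N$, $m$, and $p$, such that
\begin{equation}
\label{eq:decay}
\Omega(t_1+S\tau)\le(1-\epsilon)\tau^{1-\theta}\qquad\mbox{if}\quad\Omega(t_1)\le\tau^{1-\theta}\quad\mbox{and}\quad t_1\ge S\tau.
\end{equation}
The scaling \eqref{eq:scale} multiplies $\omega$ by $\tau^{\theta-1}$, so we may take $\tau=1$. Let $e$ be a unit vector and $\psi:=1-e\cdot\omega$. In $\cR\cap\{t\ge t_1\}$ we have $\psi\ge0$, $\cA\psi=0$, and $|\nabla w|\le C$. By \eqref{eq:w} and \eqref{eq:b}, we also have there
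$$
\cA w\le-1+Cw^{\theta-1},\qquad\cA(-\log w)\ge w^{-1}\big(-\cA w-Cw^{\gamma-1}\big).
$$
Hence we can fix $0<a<1<L$, depending only on $N$, $m$, and $p$, such that in this set
\begin{equation}
\label{eq:aL}
\cA w\le-\tfrac12\ \mbox{ and }\ \cA(-\log w)\ge0\quad\mbox{if $w\le a$},\qquad\psi\ge\tfrac12\quad\mbox{if $w\ge L$}.
\end{equation}
Set $t_2:=t_1+2L/y_0+1$ and $S:=4L/c_*+2L/y_0+1+4a$. Then $\{0<w<4L,\ t\ge t_1\}\subset\cR$.

Consider first a point $(x,t)$ with $a\le w(x,t)\le L$ and $t\ge t_2$. By \eqref{eq:H2}, there is $t'\in[t-2L/y_0,t-c]$ with $w(x,t')=2L$. Moreover, $a/2\le w\le3L$ in $B(x,r)\times(t'-r,t+r)$ for some $r=r(N,m,p)\in(0,1)$. In this cylinder $\cA$ is uniformly parabolic with uniformly bounded coefficients. The parabolic Harnack inequality gives
$$
\psi(x,t)\ge c\,\psi(x,t')\ge\epsilon_1
$$
for some $\epsilon_1=\epsilon_1(N,m,p)\in(0,1/2]$.

We next carry this bound down to the blow-up surface. Let $t_3\ge t_2$. In the set $W:=\{0<w<a,\ t_3<t\le t_3+4a\}$, define
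$$
\phi:=\frac{t-t_3+2(w-a)}{4a},\qquad\phi_1:=\log\frac aw+\sqrt{1+|x|^2}+C(t-t_3).
$$
By \eqref{eq:aL}, we have $\cA\phi\le0$ in $W$. Since $D$ and $b$ are bounded in $W$, we also have $\cA\phi_1>0$ if $C$ is large. Furthermore, $\phi\le0$ at $t=t_3$, $\phi\le1$ where $w=a$, and $\phi_1\to\infty$ as $w\to0$ or $|x|\to\infty$.

Thus, for any $\delta>0$, the function $\psi-\epsilon_1\phi+\delta\phi_1$ cannot have a negative infimum in $W$. Letting $\delta\to0$, we obtain $\psi\ge\epsilon_1\phi$ in $W$, and so $\psi\ge\epsilon_1/2$ at $t=t_3+4a$. Since $t_3\ge t_2$ and $e$ are arbitrary, \eqref{eq:decay} holds with $\epsilon=\epsilon_1/2$.
\step{3}
Fix $t>0$, and set $\tau_j:=ct(1-\epsilon)^{j/(\theta-1)}$, with $c$ so small that $S\sum_{j\ge0}\tau_j\le t/2$. By Step~1, $\Omega(t/2)\le\tau_J^{1-\theta}$ for some $J$. Since $(1-\epsilon)\tau_j^{1-\theta}=\tau_{j-1}^{1-\theta}$, we can apply \eqref{eq:decay} with $\tau=\tau_J,\dots,\tau_1$ in turn. This gives $\Omega(t)\le\tau_0^{1-\theta}=Ct^{1-\theta}$.
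$\Box$\medskip

\noindent{\bf Proof of Theorem~\ref{T:2}.}
Let $T(x_0)>0$. By scaling, we may assume that $T(x_0)=1$.
\step{1}
We take $s=w$ as an independent variable. By Theorem~\ref{T:1}~(1), we have $1/2\le T\le2$ in a ball $B:=B(x_0,c)$. By \eqref{eq:two}, there is $s_0=s_0(N,m,p)\in(0,1)$ such that the relations
$$
w(x,h(x,s))=s,\qquad(1-c)T(x)<h(x,s)<T(x)
$$
define a smooth function $h$ in $B\times(0,s_0]$. Moreover, $h(\cdot,s)\to T$ uniformly as $s\to0$.

From now on, derivatives of $h$, $\omega$, and $\lambda:=-\partial_sh$ are taken in the variables $(x,s)$. We have $\nabla h=\omega$, $\nabla\lambda=-\partial_s\omega$, and $c\le\lambda\le C$. By Proposition~\ref{P:Lip}, $|\omega|\le C$. The derivatives of $w$ in the original variables are
$$
\partial_tw=-\frac1\lambda,\qquad\nabla w=\frac\omega\lambda,\qquad
\Delta w=\frac1\lambda\left(\dv\omega+\partial_s\frac{|\omega|^2}\lambda\right).
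$$
Therefore \eqref{eq:w} becomes
\begin{equation}
\label{eq:lam}
\lambda=1+c_Ds^\gamma\dv\omega+s^{\gamma-1}F,\qquad F:=c_D(s\partial_s-\alpha)\frac{|\omega|^2}\lambda.
\end{equation}
Taking the gradient, we obtain
\begin{equation}
\label{eq:om}
-\partial_s\omega-c_Ds^\gamma\Delta\omega=s^{\gamma-1}\nabla F.
\end{equation}
\step{2}
For $r\ge0$, we write $f\in\cS^r$ if, for every smaller concentric ball $B'\subset B$ and all $\beta$ and $j$,
\begin{equation}
\label{eq:S}
|\partial_x^\beta(s\partial_s)^jf|\le Cs^{-\theta(|\beta|-r)_+}\quad\mbox{in}\quad B'\times(0,s_0].
\end{equation}
In this step and the next, $C$ may also depend on $r$, $\beta$, $j$, and the radius of $B'$, but not on $u$.

The class $\cS^r$ is preserved by $s\partial_s$. Since $(i-r)_++(i'-r)_+\le(i+i'-r)_+$ for $i,i'\ge0$, it is closed under products. For the same reason it contains $1/f$ if $f\in\cS^r$ and $f\ge c$. If $f\in\cS^r$, then
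\begin{equation}
\label{eq:rule}
s^{\theta a}f\in\cS^{r+a}\quad\mbox{for $a\ge0$},\qquad s^{\theta a}\nabla f\in\cS^{r+a-1}\quad\mbox{for $a\ge1$}.
\end{equation}

We check that $\omega,\lambda\in\cS^0$. Take a point $X=(x,h(x,s))$ and rescale by \eqref{eq:scale} with $\tau=s$. By \eqref{eq:H2}, in a ball of fixed radius around $X$ the functions $w$ and $-\partial_tw$ are bounded above and below by positive constants, and all their derivatives are bounded. Hence $\lambda=-1/\partial_tw$ and the coefficients of $\cA$ have bounded derivatives of every order there.

The original slope $\omega$, viewed as a function of the rescaled variables, is bounded by Proposition~\ref{P:Lip} and solves \eqref{eq:A}. By interior estimates, its derivatives are bounded as well. Finally, the operators $s\partial_s$ and $s^\theta\partial_{x_i}$ in the variables $(x,s)$ are the scale-invariant vector fields
$$
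\frac w{\partial_tw}\,\partial_t\qquad\mbox{and}\qquad w^\theta\left(\partial_{x_i}-\frac{\partial_{x_i}w}{\partial_tw}\,\partial_t\right).
$$
Their rescaled coefficients have bounded derivatives of every order. This proves \eqref{eq:S} with $r=0$ for $\omega$ and $\lambda$.
\step{3}
Set $\delta:=(1-1/\theta)/2>0$, so that $\gamma=\theta(1+2\delta)$ and $\gamma-1=4\theta\delta$. We show that $\omega,\lambda\in\cS^r$ implies $\omega,\lambda\in\cS^{r+\delta}$.

Assume that $\omega,\lambda\in\cS^r$. Then $F\in\cS^r$, and \eqref{eq:lam} and \eqref{eq:rule} give $\lambda\in\cS^{r+2\delta}$. Let $\zeta\in C_c^\infty(B)$ be equal to $1$ in $B'$, and set $f:=\zeta\partial_x^\beta\omega$. By \eqref{eq:om},
$$
|\partial_sf+c_Ds^\gamma\Delta f|\le Cs^{\gamma-1-\theta(|\beta|+1-r)_+}=Cs^{\kappa-1},\qquad
\kappa:=\min\{\gamma,\,\theta(r+2\delta-|\beta|)\}.
$$
The terms containing derivatives of $\zeta$ satisfy this bound with an extra factor $s$.

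The operator on the left is parabolic in the direction of decreasing $s$. The maximum principle therefore gives
$$
|f(x,s)|\le C+C\int_s^{s_0}\sigma^{\kappa-1}\,\dee\sigma\le Cs^{-\theta(|\beta|-r-\delta)_+},
$$
because $\kappa>-\theta(|\beta|-r-\delta)_+$. This is \eqref{eq:S} for $\omega$ with exponent $r+\delta$ and $j=0$.

For $j\ge1$, write \eqref{eq:om} as $s\partial_s\omega=-c_Ds^{2\theta}\Delta\omega-s^\gamma\nabla F$. The last term belongs to $\cS^{r+2\delta}$ by \eqref{eq:rule}, and the factor $s^{2\theta}$ compensates for the two derivatives in $\Delta\omega$. Induction on $j$ now shows that $\omega\in\cS^{r+\delta}$.
\step{4}
By Steps~2 and 3, $\omega\in\cS^r$ for arbitrarily large $r$. Thus every $x$-derivative of $h(\cdot,s)$ is bounded near $x_0$, uniformly in $s$ and $u$. Letting $s\to0$, we conclude that $T$ is smooth near $x_0$ and that $|\nabla^jT(x_0)|\le C_j$.

By \eqref{eq:lam}, we have $|\lambda(x_0,s)-1|\le Cs^{\gamma-1}$. Hence, at $t=h(x_0,s)$,
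$$
T(x_0)-t=\int_0^s\lambda(x_0,\sigma)\,\dee\sigma=w(x_0,t)\Big(1+O\big(w(x_0,t)^{\gamma-1}\big)\Big).
$$
Since $u=[(p-1)w]^{-q}$ and $\gamma-1=(2-m-p)/(p-1)$, this and \eqref{eq:two} give \eqref{eq:ODE}. Undoing the scaling completes the proof.
$\Box$\medskip

\noindent{\bf Proof of Corollary~\ref{C:2}.}
Fix $(x,t)$ with $t<0$, and let $t_1<t$. By Lemma~\ref{L:Sn}, $u$ agrees in $\R^N\times(t_1,0)$ with the proper solution that starts from $u(t_1)$ at time $t_1$. If $t-t_1$ is large, then $(x,t)$ lies in the set \eqref{eq:R} of this solution. Proposition~\ref{P:Lip} gives $|\omega(x,t)|\le C(t-t_1)^{1-\theta}$. Letting $t_1\to-\infty$, we obtain $\nabla u(x,t)=0$. Hence $u$ is a bounded positive solution to $u'=u^p$, and the corollary follows.
$\Box$

\end{document}
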